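\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\B}{\mathbb B}
\newcommand{\bS}{\mathbb S}
\newcommand{\PN}{\mathcal P}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\G}{\mathcal G}
\newcommand{\J}{\mathcal J}
\newcommand{\W}{\mathcal W}
\newcommand{\e}{\varepsilon}
\newcommand{\z}{\zeta}

\title[Multipliers, Bergman type operators and weights]{On multipliers between holomorphic Triebel--Lizorkin spaces: the exact range for Bergman type operators, and $A_1$ weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly when Bergman type operators and fractional derivatives are bijections between spaces of pointwise multipliers from $F^{p,q}_s$ to $F^{r,u}_t$ on the unit ball, for all $0<p,r<\infty$ and $0<q,u\le\infty$, critical smoothness included. We also describe multiplier norms as suprema of $A_1$-weighted norms. This removes the restriction $n-sp<1$ from the description of the multipliers of $H^p_s$ as potentials of $L^p$ functions.
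\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the pointwise multipliers between holomorphic Triebel--Lizorkin spaces on the unit ball $\B$ of $\mathbb C^n$, and the operators that act on them.

Let $\nu$ and $\sigma$ be the normalized Lebesgue measures on $\B$ and on its boundary $\bS$. Put $\delta(z)=1-|z|^2$ and $D=1+R$, where $R$ is the radial derivative. The spaces $F^{p,q}_s$, recalled in Section \ref{sec:prel}, include the Hardy--Sobolev spaces $H^p_s=F^{p,2}_s=D^{-s}H^p$ and the Besov spaces $F^{p,p}_s$. We write $Mult(X\to Y)$ for the space of bounded pointwise multipliers from $X$ to $Y$, and $Mult(X)$ if $X=Y$. The Bergman type operator
\begin{equation}\label{eq:PNM}
\PN^{N,M}f(z)=c_N\int_\B\frac{\delta(w)^{N-1}f(w)}{(1-z\bar w)^{n+M}}\,d\nu(w),\qquad \PN^{N,M}1=1,
\end{equation}
multiplies the homogeneous polynomials of degree $j$ by
$$\frac{\Gamma(n+N)\,\Gamma(n+M+j)}{\Gamma(n+M)\,\Gamma(n+N+j)}.$$
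This rule defines $\PN^{N,M}$ on all holomorphic functions for all $N,M>-n$, and its inverse is $\PN^{M,N}$.

Let $1<p,q<\infty$ and $0\le s\le n/p$. Cascante, F\`abrega and Ortega \cite[Theorem 1.1]{CFO1} proved, with some restrictions on $N$, that $\PN^{N,M}$ is a bijection from $Mult(F^{p,q}_s\to F^{p,q}_t)$ onto $Mult(F^{p,q}_s\to F^{p,q}_{t+N-M})$ if both $t$ and $t+N-M$ are less than $s$. When one of them equals $s$, they replace the multiplier algebra by a space $CF^{p,q}_s$ defined by a Carleson condition.

We allow the two spaces to be arbitrary. From now on
\begin{gather*}
0<p,r<\infty,\qquad 0<q,u\le\infty,\qquad s,t\in\mathbb R,\\
X=F^{p,q}_s,\qquad Y_t=F^{r,u}_t,\qquad t_0=s-n\Big(\frac1p-\frac1r\Big)_+ .
\end{gather*}
Let $CF(X\to Y_t)$ be the space of those $g$ for which $D^kg\in Mult(X\to Y_{t-k})$, where $k$ is a large integer. We will see that it does not depend on $k$. Let $\J=(-\infty,t_0]$ in the following two cases:
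\begin{itemize}
\item[(a)] either $p<r$, or $p=r$ and $q\le u$; and moreover either $s>n/p$, or $s=n/p$ and $r\le1$;
\item[(b)] $p>r$ and $q\le u$; and moreover either $s>0$, or $s=0$ and $u\le2$.
\end{itemize}
In all other cases let $\J=(-\infty,t_0)$.

\begin{thm}\label{thm:main}
Let $N,M>-n$, $t\in\mathbb R$ and $t'=t+N-M$. Then:
\begin{enumerate}
\item $\PN^{N,M}$ is an isomorphism from $CF(X\to Y_t)$ onto $CF(X\to Y_{t'})$.
\item $Mult(X\to Y_t)=CF(X\to Y_t)$ if and only if $t\in\J$. In that case the quasi-norms are equivalent.
\item If $N\ne M$, then $\PN^{N,M}$ is a bijection from $Mult(X\to Y_t)$ onto $Mult(X\to Y_{t'})$ if and only if either $t,t'\in\J$ or both spaces are $\{0\}$.
\end{enumerate}
The same holds for $D^\tau$, $\tau\in\mathbb R$, with $t'=t-\tau$ (and $\tau\neq0$ in (3)).
\end{thm}

It follows that any $k>t-t_0$ may be used to define $CF(X\to Y_t)$. Hence $CF(X\to X)=CF^{p,q}_s$, and the three parts of \cite[Theorem 1.1]{CFO1} are special cases.

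Our second result applies to many more operators than $\PN^{N,M}$. Let $\M$ be the nonisotropic Hardy--Littlewood maximal operator on $\bS$, let $\M_\kappa h=(\M|h|^\kappa)^{1/\kappa}$, and let $\A_u$ be the area function of exponent $u$. If $t_0>0$, we can fix $\kappa>r$ with $1/\kappa>1/p-s/n$. Then $X\subset H^\kappa$, and we put
$$\W=\{(\M_\kappa f)^r:\ \|f\|_X=1\}.$$
By \cite{CR}, these are $A_1$ weights with a common $A_1$ constant.

\begin{thm}\label{thm:weights}
Assume that $t_0>0$. Then:
\begin{enumerate}
\item For every finite positive Borel measure $\mu$ on $\bS$,
$$\sup_{\|f\|_X\le1}\ \sup_{0<x<1}\int_\bS|f(x\z)|^r\,d\mu(\z)\approx\sup_{\omega\in\W}\int_\bS\omega\,d\mu .$$
In particular, $\|h\|_{Mult(X\to L^r)}\approx\sup_{\omega\in\W}\|h\|_{L^r(\omega)}$ for measurable $h$ on $\bS$.
\item For every $t$ and every large integer $k$,
$$\|g\|_{CF(X\to Y_t)}\approx\sup_{\omega\in\W}\|\A_u(\delta^{k-t}D^kg)\|_{L^r(\omega)}.$$
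\end{enumerate}
\end{thm}

So every estimate that holds with $A_1$ weights passes to the spaces of multipliers. For real potential spaces this principle is due to Maz'ya and Verbitsky \cite{MV}, and part (2) has its model in \cite{MS}. Those results rest on positive kernels and capacities. The same tools are used in \cite{CFO1} for $H^p_s$ when $0<n-sp<1$. They do not describe the Carleson measures of $H^p_s$ in general, already for the Drury--Arveson space \cite{ARS}.

For $h\in L^1(\bS)$ and $s<n$, let $\mathcal C_sh(z)=\int_\bS(1-z\bar\z)^{s-n}h(\z)\,d\sigma(\z)$. Thus $\mathcal C_0$ is the Cauchy projection. A measure $\mu$ on $\bS$ is a Carleson measure for $H^p_s$ if the left-hand side of Theorem \ref{thm:weights}(1) is finite for $X=H^p_s$ and $r=p$. The second assertion below was obtained in \cite{CFO1} for $h\in H^p$, and for $h\in L^p$ only when $0<n-sp<1$.

\begin{thm}\label{thm:HS}
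Let $1<p<\infty$ and $s>0$.
\begin{enumerate}
\item $\mathcal C_0$ is a bounded projection from $Mult(H^p_s\to L^p)$ onto $Mult(H^p_s\to H^p)$.
\item If $s<n$, then $g\in Mult(H^p_s)$ if and only if $g\in H^\infty$ and $g=\mathcal C_sh$ for some $h\in L^p(\bS)$ such that $|h|^pd\sigma$ is a Carleson measure for $H^p_s$.
\end{enumerate}
\end{thm}

The authors of \cite{CFO1} returned to fractional derivatives of multipliers between Triebel--Lizorkin spaces in \cite{CFO2}. The positive part of Theorem \ref{thm:main} overlaps with that work, and no priority is claimed for the cases treated there. The point of Theorem \ref{thm:main} is that the range is exact for all exponents. Inclusions between multiplier spaces of Hilbert Besov spaces are studied in \cite{AHMR}, embeddings of holomorphic tent spaces in \cite{Ch}, and a capacitary weak type inequality for the Drury--Arveson space is proved in \cite{CH}.

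The proofs use neither interpolation nor capacities. We show that various maximal functions of $f\in X$ are majorized, on average, by the modulus of a random element of $X$ of comparable norm. Testing on random sums of kernels is Luecking's method \cite{Lu}. Our treatment of the radial maximal function is suggested by the pathwise identities for running maxima of martingales in \cite{AY,BS}.

The paper is organized as follows. Section \ref{sec:prel} introduces a class of lattices that contains the tent spaces, and Section \ref{sec:P} studies $\PN^{N,M}$ on the associated holomorphic spaces. In Section \ref{sec:mult} we construct the random majorants and describe the multipliers between any two such spaces. Theorems \ref{thm:weights} and \ref{thm:main} are proved in Sections \ref{sec:weights} and \ref{sec:main}. Section \ref{sec:appl} contains applications, among them Theorem \ref{thm:HS}. One technical lemma is postponed to Section \ref{sec:last}.

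\section{Preliminaries}\label{sec:prel}

\subsection{Kernels and maximal functions}
Implicit constants depend only on $n$ and on the fixed parameters. Put $d\lambda=\delta^{-n-1}d\nu$. For $z\in\overline\B$ and $w\in\B$, let
$$e_w(z)=\frac{\delta(w)}{1-z\bar w},\qquad\alpha(z,w)=|e_w(z)|,$$
and, if $z\in\B$, let $\beta(z,w)=\alpha(z,w)\alpha(w,z)\le1$. The function $|1-z\bar w|^{1/2}$ satisfies the triangle inequality, and $|1-xz\bar w|\approx1-x+|1-z\bar w|$ for $0\le x\le1$. Therefore
\begin{equation}\label{eq:alpha}
\begin{gathered}
\alpha\le2,\qquad\alpha(z,y)\alpha(y,w)\le8\alpha(z,w),\qquad\alpha(xz,w)\lesssim\alpha(z,w),\\
(\delta(z)/\delta(w))^{\pm1}\le4/\beta(z,w).
\end{gathered}
\end{equation}
By \cite[1.4.10]{Ru},
\begin{equation}\label{eq:FR}
\int_\B\alpha(z,w)^A\alpha(w,z)^B\,d\lambda(w)\lesssim1,\qquad A>n,\ B>0 .
\end{equation}
Writing $y=z+(y-z)$, we get $|(w-z)\bar y|\le3|1-z\bar w|+2(|1-z\bar w||1-z\bar y|)^{1/2}$. So there is $C_0$ such that, for $w\in\overline\B$ and $0\le x\le1$,
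\begin{equation}\label{eq:diff}
|e_y(xw)^b-e_y(xz)^b|\lesssim\alpha(z,y)^b\Big(\frac{|1-z\bar w|}{|1-z\bar y|}\Big)^{1/2}\quad\text{if }|1-z\bar y|\ge C_0|1-z\bar w| .
\end{equation}

Two points are \emph{near} if their Bergman distance is at most $1$. Replacing a point by a near one changes $\delta$ and $\alpha$ by bounded factors. We fix a maximal $1$-separated sequence $\{z_i\}$ and write $\delta_i=\delta(z_i)$. The estimate \eqref{eq:FR} also holds for sums over $\{z_i\}$. Given $z\in\overline\B$ and $\e>0$, the number of $i$ with $\alpha(z,z_i)\ge\e$ and $\delta_i$ in a given dyadic interval is bounded in terms of $\e$.

Let $\Gamma(\z)=\{z\in\B:|1-z\bar\z|<2\delta(z)\}$, $I(z)=\{\z\in\bS:z\in\Gamma(\z)\}$ and $I_i=I(z_i)$. The set $I(z)$ is comparable to a nonisotropic ball of radius $\delta(z)$, and $\sigma(I(z))\approx\delta(z)^n$. We write $\langle h\rangle_z$ for the mean of $h$ on $I(z)$. The operator $\M$ is taken uncentered. Splitting $h$ into its parts inside and outside a fixed dilate of $I(z)$, and using the weak type $(1,1)$, gives
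\begin{equation}\label{eq:infM}
\inf_{I(z)}\M h\approx\sup_{0\le x\le1}\langle|h|\rangle_{xz}.
\end{equation}

The next lemma is standard; compare \cite{FJ}. With $E(z)=I(z)$ it is a change of aperture.

\begin{lem}\label{lem:FS}
Let $\omega\in A_1$, $\theta>n/\min(p,q)$, and let $\mu$ be $\lambda$ or the counting measure of a sequence in $\B$. If $E(z)\subset I(z)$ and $\sigma(E(z))\gtrsim\sigma(I(z))$, then
$$\big\|\,\|\alpha(\z,\cdot)^\theta\phi\|_{L^q(\mu)}\big\|_{L^p(\omega)}\lesssim\big\|\,\|1_{E(\cdot)}(\z)\,\phi\|_{L^q(\mu)}\big\|_{L^p(\omega)},$$
where the outer norms are taken in $\z$.
\end{lem}

\begin{proof}
Let $\M^\omega$ be the maximal operator of the doubling measure $\omega\,d\sigma$. Then $\alpha(\z,z)^n\lesssim\M1_{E(z)}(\z)\lesssim\M^\omega1_{E(z)}(\z)$. By the Fefferman--Stein inequality on spaces of homogeneous type \cite{GLY}, $\M^\omega$ is bounded on $L^P(\omega;L^Q(\mu))$ for $1<P<\infty$ and $1<Q\le\infty$. Take $P=p\theta/n$ and $Q=q\theta/n$.
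\end{proof}

\subsection{Spaces of functions on $\B$}
Put $\A_q\phi(\z)=\|\phi\|_{L^q(\Gamma(\z),\lambda)}$ and $\|\phi\|_{T^{p,q}_s}=\|\A_q(\delta^{-s}\phi)\|_{L^p}$, and let $T^{p,q}=T^{p,q}_0$. A holomorphic $f$ belongs to $F^{p,q}_s$ if $\delta^kD^kf\in T^{p,q}_s$, where $k>s$ is a nonnegative integer. We use the following known facts \cite{AB,OF1,OF2}. Different $k$ give equivalent quasi-norms, the spaces increase with $q$, and $F^{p,2}_0=H^p$. Also $\|f\|_{H^p}\approx\|\A_\infty f\|_{L^p}$.

\begin{defn}
An \emph{admissible lattice} $\X$ is given by a homogeneous functional $\|\cdot\|_\X$ on measurable functions on $\B$, monotone in $|\phi|$, such that for some $0<a\le1$ and $L_0>n$:
\begin{itemize}
\item[(L1)] $0<\|1_{\{|z|<1/2\}}\|_\X<\infty$;
\item[(L2)] $\|(\mathbf E|\phi|^a)^{1/a}\|_\X\le\sup\|\phi\|_\X$ for every jointly measurable random function $\phi$, where $\mathbf E$ is the expectation;
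\item[(L3)] $\|(\mathcal B|\phi|^a)^{1/a}\|_\X\lesssim\|\phi\|_\X$, where $\mathcal B\phi(z)=\int_\B\beta(z,w)^{L_0}\phi(w)\,d\lambda(w)$.
\end{itemize}
\end{defn}

Condition (L2) implies a quasi-triangle inequality. One may decrease $a$ and increase $L_0$. By \eqref{eq:alpha}, the lattice $\X_t$ with quasi-norm $\|\delta^{-t}\phi\|_\X$ is admissible too.

The tent spaces are admissible with $a=\min(1,p,q)$. Indeed, (L2) is Minkowski's inequality. For (L3), raising to a power reduces us to $a=1$, and we may take $s=0$. If $z\in\Gamma(\z)$, then $\beta(z,w)\lesssim\alpha(\z,w)$. So for $L_0\ge n+1+\theta$, Schur's test and \eqref{eq:FR} give $\A_q(\mathcal B\phi)(\z)\lesssim\|\alpha(\z,\cdot)^\theta\phi\|_{L^q(\lambda)}$, and Lemma \ref{lem:FS} applies.

We call $\Phi\ge0$ \emph{$L$-regular} if $\beta(z,w)^L\Phi(w)\le64^L\Phi(z)$ for all $z,w$. By \eqref{eq:alpha},
$$\phi^{*L}(z)=\sup_{w\in\B}\beta(z,w)^L|\phi(w)|$$
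is $L$-regular. Let $\Phi$ be regular of any order, $h$ holomorphic, and $L\ge L_0/a$. The sub-mean value inequality gives $(\Phi h)^{*L}\lesssim(\mathcal B|\Phi h|^a)^{1/a}$. Together with (L1) and (L3), this yields
\begin{equation}\label{eq:peetre}
\|(\Phi h)^{*L}\|_\X\lesssim\|\Phi h\|_\X,\qquad\Phi(0)\lesssim\|\Phi\|_\X,\qquad\|\delta^L\|_\X<\infty .
\end{equation}

For a sequence $c=\{c_i\}\ge0$ put $\|c\|_{p,q}=\big\|\,\|\{c_i1_{I_i}\}\|_{\ell^q}\big\|_{L^p}$. If $\Phi$ takes comparable values at near points and $L$ is large, then Lemma \ref{lem:FS} and (L3) give
\begin{equation}\label{eq:discrete}
\|\Phi\|_{T^{p,q}_s}\approx\|\{\delta_i^{-s}\Phi(z_i)\}\|_{p,q},\qquad\big\|\sup_i\delta_i^sc_i\beta(\cdot,z_i)^L\big\|_{T^{p,q}_s}\approx\|c\|_{p,q}.
\end{equation}

\section{The operator $\PN^{N,M}$ on the spaces $H(\X)$}\label{sec:P}

A \emph{symbol of order} $\tau\in\mathbb R$ is a smooth function $m$ on $[0,\infty)$ with $|m^{(i)}(x)|\le C_i(1+x)^{\tau-i}$ for all $i$. The operator $m(R)$ multiplies the homogeneous polynomials of degree $j$ by $m(j)$. By Stirling's formula, $\PN^{N,M}$ has a symbol of order $M-N$.

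If $m$ has order $\gamma-1$ with $\gamma>0$, then
\begin{equation}\label{eq:symb}
\Big|\sum_jm(j)\xi^j\Big|\lesssim|1-\xi|^{-\gamma},\qquad|\xi|<1 .
\end{equation}
To see this, split the sum smoothly at $j\approx|1-\xi|^{-1}$ and sum the tail by parts more than $\gamma$ times.

\begin{lem}\label{lem:symb}
Let $m$ be a symbol of order $\tau$, and let $k,l\ge0$ be integers with $l+\tau>n+L$. Then $\delta^{l+\tau}|D^lm(R)f|\lesssim(\delta^kD^kf)^{*L}$ for holomorphic $f$.
\end{lem}

\begin{proof}
Assume that $\Phi=(\delta^kD^kf)^{*L}$ is finite, so that $|D^kf|\le\Phi(0)\delta^{-k-L}$. Put $c=l+\tau$ and $N=c+k-n>k+L$. Then $D^kf$ is reproduced by the integral \eqref{eq:PNM} with $M=N$. Apply $D^{l-k}m(R)$ under the integral sign. The Taylor coefficients of the resulting kernel form a symbol of order $2c-1$. By \eqref{eq:symb} and \eqref{eq:FR},
$$\delta(z)^c|D^lm(R)f(z)|\lesssim\int_\B\beta(z,w)^c\,\delta(w)^k|D^kf(w)|\,d\lambda(w)\lesssim\Phi(z).\qedhere$$
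\end{proof}

For admissible $\X$, let $H(\X)$ be the space of holomorphic $f$ with $\|\delta^kD^kf\|_\X<\infty$, where $k$ is a large integer. It contains the constants, and $H(T^{p,q}_s)=F^{p,q}_s$. Lemma \ref{lem:symb} and \eqref{eq:peetre} give at once:

\begin{prop}\label{prop:symb}
All large $k$ give equivalent quasi-norms on $H(\X)$. If $m$ has order $\tau$, then $m(R)$ is bounded from $H(\X_t)$ to $H(\X_{t-\tau})$. In particular, $\PN^{N,M}$ and $D^{M-N}$ are isomorphisms from $H(\X_t)$ onto $H(\X_{t+N-M})$, and the dilations $f\mapsto f(x\,\cdot)$, $1/2\le x<1$, are uniformly bounded on $H(\X)$.
\end{prop}

Fix $L\ge L_0/a$ and $k>n+L$. For $f\in X=H(\X)$ put
$$\Phi_f=(\delta^kD^kf)^{*L},\qquad\text{so that}\quad\|\Phi_f\|_\X\approx\|f\|_X .$$
The identity $(k-1)!\,f(z)=\int_0^1D^kf(xz)\log^{k-1}(1/x)\,dx$ gives
\begin{equation}\label{eq:radial}
|f(z)|\lesssim\int_0^1\Phi_f(xz)\frac{dx}{\delta(xz)} .
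\end{equation}
For an integer $b>n+L$, put $S_b\phi=\int_\B\phi(w)e_w^b\,d\lambda(w)$.

\begin{lem}\label{lem:atoms}
\begin{enumerate}
\item If $\Phi$ is $L$-regular, $|\phi|\le\Phi$ and $|c_i|\le\Phi(z_i)$, then $S_b\phi$ and $\sum c_ie_{z_i}^b$ have $X$-norm $\lesssim\|\Phi\|_\X$.
\item Every $f\in X$ is of the form $S_b\phi$ with $|\phi|\lesssim\Phi_f$.
\end{enumerate}
\end{lem}

\begin{proof}
We have
\begin{equation}\label{eq:atom}
\delta(z)^k|D^ke_w^b(z)|\lesssim\alpha(z,w)^b\alpha(w,z)^k .
\end{equation}
By regularity and \eqref{eq:FR}, both functions $h$ in (1) satisfy $\delta^k|D^kh|\lesssim\Phi$. For (2), let $h=\PN^{b-n,b+k-n}f$. Lemma \ref{lem:symb} gives $\delta^k|h|\lesssim\Phi_f$. Hence $f=\PN^{b+k-n,b-n}h$ is given by \eqref{eq:PNM}, and that integral is a constant times $S_b(\delta^kh)$.
\end{proof}

\section{Random majorants and pointwise multipliers}\label{sec:mult}

In this section $X=H(\X)$ and $Y=H(\Y)$, where $\X$ and $\Y$ are any admissible lattices, with a common exponent $a$.

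\subsection{Random majorants}
For $V\ge0$ on $\B$, let $[V]_X$ be the infimum of those $K$ for which there is a random function $h\in X$ with
$$\|h\|_X\le K\qquad\text{and}\qquad V(z)^a\le\mathbf E|h(z)|^a\quad\text{for all }z\in\B .$$
Choosing at random between two such functions shows that $[V_1+V_2]_X\lesssim[V_1]_X+[V_2]_X$. Define
$$\|\psi\|_\Z=\sup_{\|f\|_X\le1}\|f\psi\|_\Y .$$
By (L2),
\begin{equation}\label{eq:use}
\|V\psi\|_\Y\le[V]_X\|\psi\|_\Z .
\end{equation}

Given an $L$-regular $\Phi$ and an integer $b>n+L$, put
\begin{align*}
\Sigma_b\Phi(z)&=\Big(\sum_i\Phi(z_i)^2\alpha(z,z_i)^{2b}\Big)^{1/2},\\
\Theta_b\Phi(z)&=\Big(\sum_i\Phi(z_i)^2\alpha(z,z_i)^{2b}\alpha(z_i,z)^{1/2}\Big)^{1/2}.
\end{align*}
Let $\e_i$ be independent random signs. Khinchine's inequality and Lemma \ref{lem:atoms}(1), applied to $\sum\e_i\Phi(z_i)e_{z_i}^b$, give
\begin{equation}\label{eq:Sigma}
[\Sigma_b\Phi]_X\lesssim\|\Phi\|_\X .
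\end{equation}
Writing $\Sigma=\Sigma_b\Phi$ and $\Theta=\Theta_b\Phi$, we have
\begin{gather}
\Phi(w)\alpha(z,w)^b\lesssim\Sigma(z),\qquad\Phi(w)\alpha(z,w)^b\alpha(w,z)^{1/4}\lesssim\Theta(z),\label{eq:Theta}\\
\Theta(xz)\lesssim\Sigma(z)\quad(0\le x\le 1),\qquad\int_0^1\Theta(xz)^2\frac{dx}{\delta(xz)}\lesssim\Sigma(z)^2 .\label{eq:square}
\end{gather}
The last estimate follows from $\int_0^1(1-x)^{-1/2}(1-x+d)^{-2b-1/2}dx\lesssim d^{-2b}$, with $d=|1-z\bar z_i|$.

\begin{lem}\label{lem:osc}
Let $f\in X$, $\Theta=\Theta_b\Phi_f$ and $b_1=b+n+1$. Then $\delta^j|R^jf|\lesssim\Theta$ for $j\ge1$, and
$$\max_{0\le x\le1}|f(xw)-f(xz)|\lesssim\alpha(z,w)^{-b_1}\alpha(w,z)^{-1/2}\,\Theta(z).$$
Consequently $[f^{*b_1}]_X\lesssim\|f\|_X$.
\end{lem}

\begin{proof}
Write $f=S_{b_1}\phi$ with $|\phi|\lesssim\Phi_f$. By \eqref{eq:Theta} and \eqref{eq:FR},
\begin{equation}\label{eq:basic}
\int_\B\Phi_f(y)\alpha(z,y)^{b_1}\alpha(y,z)^{1/2}\,d\lambda(y)\lesssim\Theta(z).
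\end{equation}
The first assertion follows by differentiating under the integral. The second follows from
$$|e_y(xw)^{b_1}-e_y(xz)^{b_1}|\lesssim\alpha(z,w)^{-b_1}\alpha(z,y)^{b_1}\Big(\frac{\alpha(y,z)}{\alpha(w,z)}\Big)^{1/2}.$$
If $|1-z\bar y|\ge C_0|1-z\bar w|$, this is \eqref{eq:diff}. Otherwise the last factor is $\gtrsim1$, and we bound the two terms separately by \eqref{eq:alpha}. Finally, $x=1$ gives $f^{*b_1}\lesssim|f|+\Theta$, and \eqref{eq:Sigma} applies.
\end{proof}

\begin{prop}\label{prop:radmax}
If $f\in X$ and $f^+(z)=\max_{0\le x\le1}|f(xz)|$, then $[f^+]_X\lesssim\|f\|_X$.
\end{prop}

\begin{proof}
By considering $\pm f$ and $\pm if$, it suffices to majorize the positive part of
$$U(z)=\max_{0\le x\le1}\operatorname{Re}f(xz).$$
Let $\Theta,\Sigma$ be those of $\Phi_f$. Put $b_2=b+b_1+n+1$ and write $f=S_{b_2}\phi$ with $|\phi|\lesssim\Phi_f$. Fix a smooth $\chi\ge0$ supported in $[1,2]$ with integral $1$. For $j\in\mathbb Z$ put
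$$\chi_j=\chi(2^{-j}U),\qquad F_j=S_{b_2}(\chi_j\phi).$$
Since $\sum_j\chi_j$ is bounded, $\|\sum\e_jF_j\|_X\lesssim\|f\|_X$. By Khinchine's inequality, $[\sup_j|F_j|]_X\lesssim\|f\|_X$. In view of \eqref{eq:Sigma}, it is enough to prove that
\begin{equation}\label{eq:U}
U\le C\Sigma+8\sup_j|F_j| .
\end{equation}

Fix $z$ and write $y=xz$. Lemma \ref{lem:osc} bounds $|U(w)-U(y)|$. With \eqref{eq:Theta} and \eqref{eq:FR}, it gives
\begin{align*}
\Big|\frac d{dx}&F_j(xz)-\chi_j(xz)\frac d{dx}f(xz)\Big|\\
&\lesssim\frac{2^{-j}}{\delta(y)}\int_\B\Phi_f(w)|U(w)-U(y)|\,\alpha(y,w)^{b_2}\alpha(w,y)\,d\lambda(w)\\
&\lesssim\frac{2^{-j}\Theta(y)^2}{\delta(y)}\int_\B\alpha(y,w)^{n+1}\alpha(w,y)^{1/4}\,d\lambda(w)\lesssim\frac{2^{-j}\Theta(y)^2}{\delta(y)} .
\end{align*}
Also $|f(0)|+|F_j(0)|\lesssim\Phi_f(0)\lesssim\Sigma(z)$. Integrating in $x$ and using \eqref{eq:square}, we obtain
\begin{equation}\label{eq:comm}
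\Big|F_j(z)-\int_0^1\chi_j(xz)\,df(xz)\Big|\lesssim\Sigma(z)+2^{-j}\Sigma(z)^2 .
\end{equation}

Suppose that $U(z)>C\Sigma(z)$ with $C$ large, and choose $j$ with $2^{j+1}<U(z)\le2^{j+2}$. Then $U(0)<2^j$, so $\chi_j(0)=\chi_j(z)=0$. The function $x\mapsto U(xz)$ is Lipschitz and nondecreasing, and it is locally constant where it differs from $\operatorname{Re}f(xz)$. Two integrations by parts give
\begin{align*}
\operatorname{Re}\int_0^1\chi_j(xz)\,df(xz)&=-\int_0^1U(xz)\,d\chi_j(xz)\\
&=\int_0^1\chi(2^{-j}U(xz))\,dU(xz)=2^j .
\end{align*}
For large $C$, \eqref{eq:comm} now yields $|F_j(z)|\ge2^{j-1}\ge U(z)/8$. This proves \eqref{eq:U}.
\end{proof}

\subsection{The structure of $Mult(X\to Y)$}

\begin{lem}\label{lem:Z}
The lattice $\Z$ is admissible.
\end{lem}

\begin{proof}
Condition (L2) is inherited from $\Y$. Condition (L1) holds because $1\in X$ and, by Lemma \ref{lem:atoms}(2), the unit ball of $X$ is locally bounded. For (L3), use $|f(z)|\le\beta(z,w)^{-b_1}f^{*b_1}(w)$. It gives
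$$|f(z)|^a\int_\B\beta(z,w)^{L_0+ab_1}|\psi(w)|^a\,d\lambda(w)\le\mathcal B\big(|f^{*b_1}\psi|^a\big)(z).$$
By \eqref{eq:use} and Lemma \ref{lem:osc}, $\|f^{*b_1}\psi\|_\Y\lesssim\|f\|_X\|\psi\|_\Z$. Now apply (L3) for $\Y$.
\end{proof}

We define $CF(X\to Y)=H(\Z)$. For large $k$, Proposition \ref{prop:symb} gives $\|h\|_{H(\Y_{-k})}\approx\|\delta^kh\|_\Y$. So $g\in H(\Z)$ if and only if $D^kg\in Mult(X\to H(\Y_{-k}))$, in agreement with the Introduction. We also put
$$\|\psi\|_\G=\sup\{\|\Phi\psi\|_\Y:\ \Phi\text{ is $L$-regular},\ \|\Phi\|_\X\le1\}.$$
Since $\Phi\lesssim\Sigma_b\Phi$, \eqref{eq:use} and \eqref{eq:Sigma} show that
\begin{equation}\label{eq:GZ}
\|\psi\|_\G\lesssim\|\psi\|_\Z .
\end{equation}

\begin{thm}\label{thm:struct}
Let $X=H(\X)$ and $Y_t=H(\Y_t)$, with $\X,\Y$ admissible, and let $Y=H(\Y)$.
\begin{enumerate}
\item If $m$ is a symbol of order $\tau$, then $m(R)$ is bounded from $CF(X\to Y_t)$ to $CF(X\to Y_{t-\tau})$.
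\item $\|g\|_{Mult(X\to Y)}\approx\|g\|_{CF(X\to Y)}+\|g\|_\G$ for holomorphic $g$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $CF(X\to Y_t)=H(\Z_t)$, assertion (1) is Proposition \ref{prop:symb} for $\Z$.

For (2), fix $l>n+L$ so large that every $k\ge l$ defines $H(\Y)$ and $H(\Z)$. Fix an integer $b_0>n+L$, and put $b=b_0+2l$. We use Leibniz's formula
$$D^{2l}(fg)=\sum_{j=0}^{2l}\binom{2l}jR^jf\,D^{2l-j}g .$$
For $1\le j\le l$, Lemma \ref{lem:osc} gives $\delta^j|R^jf|\lesssim\Sigma_b\Phi_f$. For $j>l$, Lemma \ref{lem:symb} gives $\delta^j|R^jf|\lesssim\Phi_f$, and Cauchy's estimates bound $\delta^{2l-j}|D^{2l-j}g|$ by the supremum of $|g|$ at near points. By \eqref{eq:peetre},
\begin{equation}\label{eq:Leib}
\big\|\delta^{2l}\big(D^{2l}(fg)-fD^{2l}g\big)\big\|_\Y\lesssim\sum_{k=l}^{2l}\|\Sigma_b\Phi_f\,\delta^kD^kg\|_\Y+\|\Phi_fg\|_\Y .
\end{equation}
With \eqref{eq:use} and \eqref{eq:Sigma}, this proves the inequality $\lesssim$ in (2).

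Conversely, let $\|g\|_{Mult(X\to Y)}=1$. By \eqref{eq:Leib}, it suffices to show that
\begin{equation}\label{eq:two}
\|\Sigma_b\Phi\,\delta^kD^kg\|_\Y\lesssim1\quad(l\le k\le2l),\qquad\|\Phi g\|_\Y\lesssim1,
\end{equation}
for every $L$-regular $\Phi$ with $\|\Phi\|_\X\le1$. Multiply $g$ by the functions $\sum\e_i\Phi(z_i)e_{z_i}^{b_0+j}$, $0\le j\le k$. Khinchine's inequality and (L2) show that
$$Q_k=\delta^k\sum_{j=0}^k\Big(\sum_i\Phi(z_i)^2\,|D^k(e_{z_i}^{b_0+j}g)|^2\Big)^{1/2}\quad\text{satisfies}\quad\|Q_k\|_\Y\lesssim1 .$$

Fix $z,w\in\B$ and put $\eta=e_w/e_w(z)$, so that $\eta(z)=1$. For a fixed polynomial $P$ of degree $k$,
\begin{equation}\label{eq:poly}
\alpha(z,w)^{b_0+k}\,\big|D^k\big(\eta^{b_0}P(\eta)g\big)(z)\big|\lesssim\sum_{j=0}^k|D^k(e_w^{b_0+j}g)(z)| .
\end{equation}

First let $P$ be the Taylor polynomial of $\xi^{-b_0}$ at $\xi=1$. Then $\eta^{b_0}P(\eta)-1$ vanishes to order $k+1$ at $z$, and the derivative on the left of \eqref{eq:poly} equals $D^kg(z)$. Taking $w=z_i$ and summing squares, we get $\Sigma_b\Phi\,\delta^k|D^kg|\lesssim Q_k$. This is the first half of \eqref{eq:two}.

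Next let $P(\xi)=(\xi-1)^k$. The derivative then equals $k!\,(z\bar w)^k(1-z\bar w)^{-k}g(z)$. Taking for $w$ a point $z_i$ near $z$, we get $\Phi|g|\lesssim Q_k$ outside a fixed compact set. On that set $\Phi|g|\lesssim\Phi(0)\|g\|_Y\lesssim\delta^{L'}$ for any fixed $L'$, because $1\in X$. By \eqref{eq:peetre}, the second half of \eqref{eq:two} follows.
\end{proof}

\section{Multipliers and $A_1$ weights}\label{sec:weights}

From now on $\X=T^{p,q}_s$, $\Y=T^{r,u}_t$ and $a\le r$. The parameters $L$ and $b$ are as large as needed.

\begin{lem}\label{lem:vitali}
Let $c=\{c_i\}\ge0$.
\begin{enumerate}
\item There is a set of indices $\Lambda$ such that $\|c^\gamma1_\Lambda\|_{p,q}\approx\|c^\gamma\|_{p,\infty}$ for all $p$, $q$ and $\gamma>0$.
\item If $s\ge0$, then $V_c=\sup_i\delta_i^sc_i\,\alpha(\cdot,z_i)^b$ satisfies $[V_c]_X\lesssim\|c\|_{p,\infty}$.
\end{enumerate}
\end{lem}

\begin{proof}
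For each $j\in\mathbb Z$, order the indices with $2^j<c_i\le2^{j+1}$ by decreasing $\delta_i$. Select an index when $I_i$ is disjoint from the sets already selected for this $j$. Let $\Lambda$ be the set of all selected indices. Summing a geometric series gives $\lesssim$ in (1).

For each $i$ with $c_i>0$ there is $i'\in\Lambda$ with $c_{i'}\ge c_i/2$, $\delta_{i'}\ge\delta_i$ and $\alpha(z_i,z_{i'})\gtrsim1$. With \eqref{eq:alpha} and Lemma \ref{lem:FS}, this gives $\gtrsim$ in (1). It also shows that $V_c\lesssim\Sigma_b\Phi$, where $\Phi=\sup_{i\in\Lambda}\delta_i^sc_i\beta(\cdot,z_i)^L$. So (2) follows from (1), \eqref{eq:discrete} and \eqref{eq:Sigma}.
\end{proof}

\begin{prop}\label{prop:hat}
Let $s>0$, $0<\kappa<\infty$ and $1/\kappa>1/p-s/n$. Every $f\in X$ belongs to $H^\kappa$, and the function
$$\widehat f(z)=\sup_{0\le x\le1}\langle|f|^\kappa\rangle_{xz}^{1/\kappa}$$
satisfies $[\widehat f\,]_X\lesssim\|f\|_X$.
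\end{prop}

\begin{proof}
Choose $p_0<p$ such that $p_0\le\kappa$ and $\e=s-n/p_0+n/\kappa>0$, and put $\vartheta=p_0/\kappa$. Let
$$G(\z)=\sup_{y\in\B}\delta(y)^{-s}\Phi_f(y)\alpha(\z,y)^b,\qquad c_i=\inf_{I_i}\M_{p_0}G .$$
By Lemma \ref{lem:FS} and the maximal theorem, $\|c\|_{p,\infty}\lesssim\|G\|_{L^p}\lesssim\|f\|_X$.

Let $z$ be near $z_i$. Put $Q=\{y\in\B:|1-z\bar y|\le2C_0\delta(z)\}$ and
$$J(\z)=\int_Q\Phi_f(y)\alpha(\z,y)^{b_1}\,d\lambda(y).$$
We estimate $J$ as in Hedberg's inequality \cite{He}. The sets $I(z)$, $I_i$ and $I(y)$, $y\in Q$, lie in one ball of radius $\approx\delta(z)$. Hence
$$\langle G^{p_0}\rangle_z\lesssim c_i^{p_0},\qquad\delta(y)^{-s}\Phi_f(y)\lesssim\inf_{I(y)}G\lesssim\Big(\frac{\delta(z)}{\delta(y)}\Big)^{n/p_0}c_i\quad(y\in Q).$$
Taking a geometric mean of the last bound and the one given by the definition of $G(\z)$, we get
$$\Phi_f(y)\alpha(\z,y)^b\lesssim\delta(z)^s\Big(\frac{\delta(y)}{\delta(z)}\Big)^{\e}G(\z)^\vartheta c_i^{1-\vartheta}.$$
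Polar coordinates give $\int_Q\delta(y)^\e\alpha(\z,y)^{n+1}d\lambda(y)\lesssim\delta(z)^\e$. Therefore $J\lesssim\delta_i^sG^\vartheta c_i^{1-\vartheta}$, and
$$\langle J^\kappa\rangle_z^{1/\kappa}\lesssim\delta_i^sc_i .$$

Write $f=S_{b_1}\phi$ with $|\phi|\lesssim\Phi_f$. For $z=0$ we have $Q=\B$, so the radial maximal function of $f$ is in $L^\kappa$. Thus $f\in H^\kappa$, and $f(\z)=S_{b_1}\phi(\z)$ for almost every $\z\in\bS$.

Now let $z$ be arbitrary and $\z\in I(z)$. Use \eqref{eq:diff} for $y\notin Q$, and $\alpha(y,z)\gtrsim1$ for $y\in Q$. By \eqref{eq:basic},
$$|f(\z)-f(z)|\lesssim\Theta_b\Phi_f(z)+J(\z).$$
Hence $\langle|f|^\kappa\rangle_z^{1/\kappa}\lesssim|f(z)|+\Theta_b\Phi_f(z)+\delta_i^sc_i$. Applying this at the points $xz$, and using $\alpha(z,xz)\ge1$, we obtain
$$\widehat f\lesssim f^++\Sigma_b\Phi_f+V_c .$$
Proposition \ref{prop:radmax}, \eqref{eq:Sigma} and Lemma \ref{lem:vitali}(2) finish the proof.
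\end{proof}

\subsection{Proof of Theorem \ref{thm:weights}}
Let $\|f\|_X=1$ and $\omega=(\M_\kappa f)^r$. The function $|f|^\kappa$ is majorized by the invariant Poisson integral of its boundary values, so by \cite[Chapter 5]{Ru},
\begin{equation}\label{eq:NM}
|f(z)|^r\lesssim\omega(\z),\qquad z\in\Gamma(\z).
\end{equation}
This gives $\lesssim$ in (1).

Conversely, take a random $h$ with $\|h\|_X\lesssim1$ and $\widehat f^{\,a}\le\mathbf E|h|^a$. Since $a\le r$,
$$\int_\bS\widehat f(x\z)^r\,d\mu(\z)\le\mathbf E\int_\bS|h(x\z)|^r\,d\mu(\z).$$
As $x\to1$, $\widehat f(x\z)^r$ increases to a limit which is $\gtrsim\omega(\z)$. This proves the equivalence in (1). The last assertion of (1) follows from Fatou's lemma and the uniform boundedness of dilations on $X$.

Assertion (2) is the case $\psi=\delta^kD^kg$ of the following equivalence, valid for all measurable $\psi$:
\begin{equation}\label{eq:Zw}
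\|\psi\|_\Z\approx\sup_{\omega\in\W}\|\A_u(\delta^{-t}\psi)\|_{L^r(\omega)} .
\end{equation}
Here $\lesssim$ follows from \eqref{eq:NM}. For the converse, the $A_1$ condition and \eqref{eq:infM} give $\langle\omega\rangle_z\lesssim\widehat f(z)^r$. So for large $C$ the set
$$E(z)=\{\z\in I(z):\omega(\z)\le C\widehat f(z)^r\}$$
has at least half the measure of $I(z)$. By Lemma \ref{lem:FS}, \eqref{eq:use} and Proposition \ref{prop:hat},
$$\|\A_u(\delta^{-t}\psi)\|_{L^r(\omega)}\lesssim\big\|\,\|1_{E(\cdot)}(\z)\,\delta^{-t}\psi\|_{L^u(\lambda)}\big\|_{L^r(\omega)}\lesssim\|\widehat f\psi\|_{\Y}\lesssim\|\psi\|_\Z .\qquad\qed$$

\section{The exact range}\label{sec:main}

By Theorem \ref{thm:struct}(2), we have to decide when $CF(X\to Y_t)$ is contained in $\G$.

\subsection{Multipliers of sequences}
Put $1/v=(1/u-1/q)_+$ and, if $p>r$, $1/\rho=1/r-1/p$. For a sequence $\psi\ge0$, let $K(\psi)$ be the best constant in $\|\psi c\|_{r,u}\le K(\psi)\|c\|_{p,q}$. The next lemma is closely related to the factorization of tent spaces \cite{CV,MPPW}. We include a proof that covers all exponents.

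\begin{lem}\label{lem:seq}
\begin{enumerate}
\item If $p>r$, then $K(\psi)\approx\|\psi\|_{\rho,v}$.
\item If $p<r$, then $K(\psi)\approx\sup_i\delta_i^{n/r-n/p}\psi_i$.
\item If $p=r$, then $K(\psi)\approx\sup_B\sigma(B)^{-1/(2p)}\|\psi1_{\{i:I_i\subset B\}}\|_{2p,v}$, where $B$ runs over the nonisotropic balls.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The upper bound is H\"older's inequality. For the lower bound we may assume that $\psi$ is finitely supported. If $v=\infty$, test on $c=\psi^{\rho/p}1_\Lambda$, with $\Lambda$ given by Lemma \ref{lem:vitali}(1) for $\psi$. Then $\|c\|_{p,q}\approx\|\psi\|_{\rho,\infty}^{\rho/p}$ and $\|\psi c\|_{r,u}\approx\|\psi\|_{\rho,\infty}^{\rho/r}$.

If $v<\infty$, let $A=(\sum\psi_i^v1_{I_i})^{1/v}$, and let $m_i$ be a median of $A$ on $I_i$. Put
$$\gamma=\frac\rho p-\frac vq=\frac\rho r-\frac vu,\qquad c_i=\psi_i^{v/q}m_i^\gamma\quad\text{on the support of }\psi .$$
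Lemma \ref{lem:FS}, with the sets $I_i\cap\{m_i^\gamma\le A^\gamma\}$, gives $\|c\|_{p,q}\lesssim\|A\|_{L^\rho}^{\rho/p}$.

Let $E_i=I_i\cap\{m_i^\gamma\ge A^\gamma\}$ and $A'=(\sum\psi_i^v1_{E_i})^{1/v}\le A$. The same lemma gives $\|A'\|_{L^\rho}\gtrsim\|A\|_{L^\rho}$. So for a fixed small $\e$, the set $\{A'\ge\e A\}$ carries a fixed proportion of $\int A^\rho d\sigma$. On that set
$$\Big(\sum(\psi_ic_i)^u1_{I_i}\Big)^{1/u}\ge A^\gamma(A')^{v/u}\gtrsim A^{\rho/r}.$$
Hence $\|\psi c\|_{r,u}\gtrsim\|A\|_{L^\rho}^{\rho/r}$.

(2) The lower bound follows by testing on a single index. Conversely, let $H=\sup c_i1_{I_i}$ and $\|H\|_{L^p}=1$. On $I_i$ we have $c_i\lesssim\min(H,\delta_i^{-n/p})$. Summing two geometric series gives $\|\{\delta_i^{n/p-n/r}c_i1_{I_i}\}\|_{\ell^u}\lesssim H^{p/r}$.

(3) If $c$ is supported in $\{i:I_i\subset B\}$, then $\|c\|_{p,q}\le\sigma(B)^{1/(2p)}\|c\|_{2p,q}$. So the lower bound follows from (1) for the pair $(2p,p)$. Conversely, let the supremum be $1$. Let $E_i$ be the set of $\z\in I_i$ for which $\{\psi_j1_{I_j}(\z)\}_{\delta_j\le\delta_i}$ has $\ell^v$-norm at most $C$. For large $C$, Chebyshev's inequality gives $\sigma(E_i)\ge\sigma(I_i)/2$. For each $\z$, looking at the largest $\delta_i$ with $\z\in E_i$ shows that $\|\{\psi_i1_{E_i}(\z)\}\|_{\ell^v}\le C$. Now apply Lemma \ref{lem:FS} and H\"older's inequality.
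\end{proof}

Let $h$ be holomorphic, or let $h\ge0$ take comparable values at near points. Let $h_i$ be the supremum of $|h|$ over the points near $z_i$. By \eqref{eq:peetre} and \eqref{eq:discrete},
\begin{equation}\label{eq:GK}
\|h\|_\G\approx K(\{\delta_i^{s-t}h_i\}).
\end{equation}
In the rest of this section we write $\Psi=(\delta^kD^kg)^{*L'}$, with $k$ and $L'$ large. By Lemma \ref{lem:Z}, \eqref{eq:peetre} and \eqref{eq:GZ},
\begin{equation}\label{eq:Psi}
\|\Psi\|_\G\lesssim\|\Psi\|_\Z\lesssim\|g\|_{CF(X\to Y_t)} .
\end{equation}

\begin{prop}\label{prop:G}
Let $g$ be holomorphic.
\begin{enumerate}
\item If $t<t_0$, then $\|g\|_\G\lesssim\|g\|_{CF(X\to Y_t)}$.
\item If $t>t_0$, or if $t=t_0$, $p\ge r$ and $q>u$, then $\|g\|_\G<\infty$ only for $g=0$.
\item In the remaining cases with $t=t_0$, $\|g\|_\G$ is equivalent to $\|g\|_{H^\infty}$ if $p\le r$, and to $\|g\|_{H^\rho}$ if $p>r$.
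\end{enumerate}
\end{prop}

\begin{proof}
(1) Put $\psi_i=\delta_i^{s-t}\Psi(z_i)$. By \eqref{eq:radial}, for a fixed $\e>0$,
$$\delta_j^{s-t}g_j\lesssim\psi_j':=\sum_{i:\ \alpha(z_j,z_i)\ge\e}\Big(\frac{\delta_j}{\delta_i}\Big)^{s-t}\psi_i .$$
The sum has boundedly many terms in each dyadic range of $\delta_i$, and $\delta_i\gtrsim\delta_j$ in all of them. By \eqref{eq:GK} and \eqref{eq:Psi}, it suffices to show that $K(\psi')\lesssim K(\psi)$. We use Lemma \ref{lem:seq}.

If $p<r$, we sum a geometric series, since $s-t>n/p-n/r$.

If $p>r$, note that $\alpha(\z,z_i)\gtrsim1$ for $\z\in I_j$ and $i$ in the sum. Convolution with a geometrically decaying sequence is bounded on $\ell^v$. Hence
$$\|\{\psi'_j1_{I_j}(\z)\}\|_{\ell^v}\lesssim\|\{\alpha(\z,z_i)^\theta\psi_i\}\|_{\ell^v},$$
and Lemma \ref{lem:FS} applies.

If $p=r$, let $I_j\subset B$, where $B$ has radius $d$. The terms with $\delta_i\le d$ have $I_i$ in a fixed dilate of $B$, and they are treated as in the previous case. The others add up to at most $C(\delta_j/d)^{s-t}\sup_i\psi_i\lesssim(\delta_j/d)^{s-t}K(\psi)$, which is summable over the scales.

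(2) and (3). If $p<r$, then $\|g\|_\G\approx\sup\delta^{t_0-t}|g|$, and both claims are clear. Let $p\ge r$ and $t\ge t_0=s$. If $t=s$ and $v=\infty$, Lemma \ref{lem:seq} gives (3). Otherwise, suppose that $\|g\|_\G<\infty$. Then $\|\{\delta_i^{s-t}g_i\}\|_{\rho,v}<\infty$, where we take $\rho=2p$ if $p=r$. By dominated convergence, $\|\{g_i1_{\delta_i<\e}\}\|_{\rho,\infty}\to0$ as $\e\to0$. Hence $\int_\bS|g(x\z)|^\rho d\sigma(\z)\to0$ as $x\to1$, and $g=0$.
\end{proof}

\subsection{The critical smoothness}

\begin{prop}\label{prop:enda}
Let $p\le r$. If $s>n/p$, or if $s=n/p$ and $r\le1$, then $CF(X\to Y_{t_0})$ embeds in $H^\infty$. Otherwise it contains an unbounded function.
\end{prop}

\begin{proof}
Put $\gamma=n/p-s=n/r-t_0$ and $y_j=(1-2^{-j},0,\dots,0)$ for $j\ge0$. The sets $E_j=\{\z:2^{-j-1}\le|1-\z_1|<2^{-j}\}\subset I(y_j)$ are disjoint, and $\sigma(E_j)\approx2^{-jn}$. So for regular $\Phi$,
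\begin{equation}\label{eq:chain}
\|\{2^{-j\gamma}\Phi(y_j)\}\|_{\ell^p}\lesssim\|\Phi\|_{T^{p,q}_s},\qquad\|\{2^{-j\gamma}\Phi(y_j)\}\|_{\ell^r}\lesssim\|\Phi\|_{T^{r,u}_{t_0}} .
\end{equation}
Let $\gamma<0$, or $\gamma=0$ and $r\le1$. By \eqref{eq:radial} and \eqref{eq:chain}, $|g|\lesssim\sum_j\Psi(y_j)\lesssim\|g\|_{Y_{t_0}}$ on the radius through the $y_j$, and by rotation on all of $\B$. Since $1\in X$, $CF(X\to Y_{t_0})$ embeds in $Y_{t_0}$, and the first claim follows.

Otherwise, let $g=\sum_{j\ge1}j^{-1}e_{y_j}^k$ with $k$ large. This function is unbounded on that radius. Let $\Delta_j$ be disjoint Bergman balls of a fixed small radius centered at $y_j$, and let $\psi=\sum j^{-1}1_{\Delta_j}$. By \eqref{eq:atom} and (L3) for $\Z$, we have $\|\delta^kD^kg\|_\Z\lesssim\|\psi\|_\Z$.

For $f\in X$, \eqref{eq:radial} gives $|f|\lesssim\sum_{i\le j}\Phi_f(y_i)$ on $\Delta_j$. Lemma \ref{lem:FS}, with the sets $E_j$, yields
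$$\|f\psi\|_{T^{r,u}_{t_0}}\lesssim\Big\|\Big\{\frac{2^{-j\gamma}}j\sum_{i\le j}\Phi_f(y_i)\Big\}_{j\ge1}\Big\|_{\ell^r}\lesssim\|\{2^{-j\gamma}\Phi_f(y_j)\}\|_{\ell^r}.$$
The last step is a convolution estimate if $\gamma>0$, and Hardy's inequality if $\gamma=0$ and $r>1$. Since $\ell^p\subset\ell^r$, \eqref{eq:chain} shows that $\psi\in\Z$.
\end{proof}

Put $j(z)=2+\log_2(1/\delta(z))$ and $\varphi(z)=(j(z)\log j(z))^{-1/2}$. The following lemma is proved in Section \ref{sec:last}.

\begin{lem}\label{lem:tech}
If $r<p$ and $2<u\le\infty$, then $\|\varphi f\|_{T^{r,u}}\lesssim\|f\|_{F^{p,u}_0}$.
\end{lem}

\begin{prop}\label{prop:endb}
Let $p>r$ and $q\le u$. If $s>0$, or if $s=0$ and $u\le2$, then $CF(X\to Y_s)$ embeds in $H^\rho$. Otherwise it is not contained in $H^\rho$.
\end{prop}

\begin{proof}
Here $t=t_0=s$. In the first two cases below we assume that $\|g\|_{CF(X\to Y_s)}=1$.

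\emph{Case $s>0$.} Enlarging $Y_s$, we may assume that $u=\infty$. Put
$$h=\A_\infty(\delta^{-s}\Psi),\qquad d(z)=\delta(z)^s\inf_{I(z)}\M_{r/2}h .$$
By \eqref{eq:Psi} and \eqref{eq:Zw}, $\|h\|_{L^r(\omega)}\lesssim1$ for $\omega\in\W$. The operator $\M$ is bounded on $L^2(\omega)$, and $\A_\infty(\delta^{-s}d)\le\M_{r/2}h$. So \eqref{eq:Zw} gives $\|d\|_\Z\lesssim1$. By \eqref{eq:infM}, $d$ takes comparable values at near points. Hence \eqref{eq:GZ}, \eqref{eq:GK} and Lemma \ref{lem:seq}(1) give $\|\A_\infty d\|_{L^\rho}\lesssim1$.

For large $C$, the set $E(z)=\{\z\in I(z):\delta(z)^sh(\z)\le Cd(z)\}$ has at least half the measure of $I(z)$. Fix $\z$. Almost every $z$ with $\z\in E(z)$ lies in $\Gamma(\z)$ and satisfies $\Psi(z)\le\delta(z)^sh(\z)\le C\A_\infty d(\z)$. Summing a geometric series in $\delta(z)^s$, we get
$$\int_\B1_{E(z)}(\z)\Psi(z)\,d\lambda(z)\lesssim\A_\infty d(\z).$$
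By Lemma \ref{lem:FS}, $\|\Psi\|_{T^{\rho,1}}\lesssim1$. Thus $g\in F^{\rho,1}_0\subset H^\rho$.

\emph{Case $s=0$, $u\le2$.} By Lemma \ref{lem:vitali}(2) and \eqref{eq:use}, for every sequence $c\ge0$,
$$\|\{c_i\Psi(z_i)\}\|_{r,u}\lesssim\|V_c\Psi\|_{T^{r,u}}\lesssim\|c\|_{p,\infty}.$$
Lemma \ref{lem:seq}(1) with $q=\infty$ gives $\|\Psi\|_{T^{\rho,u}}\lesssim1$. Thus $g\in F^{\rho,u}_0\subset H^\rho$.

\emph{Case $s<0$, or $s=0$ and $u>2$.} By \cite{RW}, there are homogeneous polynomials $W_j$ of degree $2^j$ with $\|W_j\|_{L^\infty(\bS)}\le1$ and $\|W_j\|_{L^2(\bS)}\gtrsim1$. Let
$$g=\sum_{j\ge2}(j\log j)^{-1/2}W_j .$$
Then $\delta^k|D^kg|\lesssim\varphi$. We have $X\subset F^{p,u}_s$, so $\varphi\in\Z$. This is Lemma \ref{lem:tech} if $s=0$, and it follows from the definition of $F^{p,u}_s$ with $k=0$ if $s<0$. Hence $g\in CF(X\to Y_s)$.

Suppose that $g\in H^\rho$. Almost every slice of $g$ is then a lacunary series in $H^\rho$ of the disc, and so has square summable coefficients \cite[Chapter V]{Zy}. Thus $\sum(j\log j)^{-1}|W_j|^2$ is bounded on sets of measure arbitrarily close to $1$. On such a set $\int|W_j|^2d\sigma\gtrsim1$ for all $j$, which contradicts $\sum(j\log j)^{-1}=\infty$.
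\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Assertion (1) follows from Theorem \ref{thm:struct}(1), applied to $\PN^{N,M}$ and $\PN^{M,N}$.

For (2) we use Theorem \ref{thm:struct}(2). If $t<t_0$, the two spaces coincide by Proposition \ref{prop:G}(1). In the cases of Proposition \ref{prop:G}(2), $Mult(X\to Y_t)=\{0\}$, whereas $1\in CF(X\to Y_t)$. The remaining cases are settled by Proposition \ref{prop:G}(3) together with Propositions \ref{prop:enda} and \ref{prop:endb}.

The sufficiency in (3) follows from (1) and (2). For the necessity, passing to the inverse operator if needed, assume that $t<t'$. If the map is a bijection between nonzero spaces, then $t'\le t_0$, and so $t\in\J$. By (1) and (2), the image is $CF(X\to Y_{t'})$. By (2) again, $t'\in\J$. The proof for $D^\tau$ is the same. \qed

\section{Applications}\label{sec:appl}

Theorem \ref{thm:weights}(1) gives the holomorphic form of the principle of Maz'ya and Verbitsky.

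\begin{cor}\label{cor:extra}
Let $t_0>0$. Suppose that $\|h_1\|_{L^r(\omega)}\le C\|h_2\|_{L^r(\omega)}$ for all $\omega\in A_1$, where $C$ depends only on the $A_1$ constant of $\omega$. Then
$$\|h_1\|_{Mult(X\to L^r)}\lesssim\|h_2\|_{Mult(X\to L^r)}.$$
In particular, if $r>1$, then $\M$ and all Calder\'on--Zygmund operators on $\bS$ are bounded on $Mult(X\to L^r)$.
\end{cor}

The hypothesis $t_0>0$ cannot be relaxed to $t_0\ge0$. Indeed, $Mult(H^r\to L^r)=L^\infty$, on which $\mathcal C_0$ is unbounded.

By Theorem \ref{thm:weights}(1) and \eqref{eq:NM}, every Carleson measure for $H^p_s$ on $\bS$, $s>0$, also satisfies the trace inequality for the admissible maximal function. In \cite[Theorem 5.4]{CFO1} the radial version of this is obtained for $0<n-sp<1$.

\subsection{Proof of Theorem \ref{thm:HS}}
Take $X=H^p_s$, $r=p$ and $u=2$, so that $t_0=s>0$. The Cauchy projection is a Calder\'on--Zygmund operator on $\bS$. By Corollary \ref{cor:extra}, it is bounded on $Mult(X\to L^p)$. If $h$ is in this space and $f\in X$, then $f\,\mathcal C_0h\in H^{p/2}$ has boundary values in $L^p$, and so belongs to $H^p$. Since $\mathcal C_0$ is the identity on $H^p$, (1) follows.

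We have $\mathcal C_s=\PN^{0,-s}\mathcal C_0$. By Theorem \ref{thm:main}, $\PN^{0,-s}$ maps $Mult(X\to H^p)$ onto $CF(X\to X)$. So $\mathcal C_s$ maps $Mult(X\to L^p)$ onto $CF(X\to X)$. By Theorem \ref{thm:struct}(2) and Proposition \ref{prop:G}(3), $Mult(X)=H^\infty\cap CF(X\to X)$. This proves (2). \qed

\section{Proof of Lemma \ref{lem:tech}}\label{sec:last}

Fix a finite $p_1>\max(2,p)$ and a large $b$. We first show that, for all measurable $\phi$,
\begin{equation}\label{eq:big}
\|\varphi\,S_b\phi\|_{T^{p_1,u}}\lesssim\|\phi\|_{T^{p_1,u}} .
\end{equation}
For $m\ge2$ let $\phi_m=\phi1_{\{j<2^m\}}$. The set $\Gamma(\z)\cap\{j<2^m\}$ has $\lambda$-measure $\lesssim2^m$. By \eqref{eq:atom}, (L3) with $a=1$, and H\"older's inequality,
$$\|\A_\infty(S_b\phi_m)\|_{L^{p_1}}\approx\|S_b\phi_m\|_{F^{p_1,2}_0}\lesssim\|\phi_m\|_{T^{p_1,2}}\lesssim2^{m(1/2-1/u)}\|\phi\|_{T^{p_1,u}} .$$
If $j(z)<2^m\le j(w)$, then $\alpha(z,w)^2\le\beta(z,w)$. So $|S_b\phi|\le|S_b\phi_m|+\mathcal B|\phi|$ on $\{j<2^m\}$. Splitting the cone into the parts where $2^{m-1}\le j<2^m$, we get
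$$\A_u(\varphi S_b\phi)\lesssim\A_u(\mathcal B|\phi|)+\big\|\{m^{-1/2}2^{-m(1/2-1/u)}\A_\infty(S_b\phi_m)\}\big\|_{\ell^u}.$$
Since $\min(p_1,u)>2$, Minkowski's inequality gives \eqref{eq:big}.

Next we use a Calder\'on--Zygmund decomposition. Let $\|f\|_{F^{p,u}_0}=1$ and write $f=S_b\phi$ with $|\phi|\lesssim\Phi_f$. By Lemma \ref{lem:FS}, $G(\z)=\|\alpha(\z,\cdot)^\theta\Phi_f\|_{L^u(\lambda)}$ satisfies $\|G\|_{L^p}\lesssim1$. Since $r<p$, it suffices to prove that
\begin{equation}\label{eq:weak}
\sigma\{\A_u(\varphi f)>C\gamma\}\lesssim\gamma^{-p}\qquad\text{for large }\gamma .
\end{equation}

Cover the open set $O=\{G>\gamma\}\ne\bS$ by Whitney balls $B_l$ of radii $d_l$, so that $\sum d_l^n\lesssim\sigma(O)\lesssim\gamma^{-p}$. Choose $y_l$ on the radius through the center of $B_l$ with $\delta(y_l)\approx d_l$. Choose $\eta_l\notin O$ with $|1-y_l\bar\eta_l|\lesssim d_l$. Then $\Phi_f(y_l)\lesssim G(\eta_l)\le\gamma$. Let
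$$Q_l=\{w\in\B:|1-y_l\bar w|\le C_1d_l\},\qquad\phi''=\phi1_{\bigcup Q_l},\qquad\phi'=\phi-\phi'',$$
where $C_1$ is a large constant.

If $\z\in B_l$ and $w\in\Gamma(\z)\setminus Q_l$, then $\delta(w)\gtrsim d_l$, and hence $\alpha(\eta_l,w)\gtrsim1$. It follows that $\A_u\phi'\lesssim\min(G,\gamma)$ on $\bS$. By \eqref{eq:big},
$$\sigma\{\A_u(\varphi S_b\phi')>\gamma\}\lesssim\gamma^{-p_1}\int_\bS\min(G,\gamma)^{p_1}d\sigma\lesssim\gamma^{-p}.$$

Let $O'$ be the union of sufficiently large fixed dilates of the $B_l$, so that $\sigma(O')\lesssim\gamma^{-p}$. For $\z\notin O'$ and $w\in Q_l$,
$$\Phi_f(w)\lesssim\gamma\,(d_l/\delta(w))^L,\qquad\alpha(\z,w)\approx\alpha(\z,y_l)\,\delta(w)/d_l .$$
By \eqref{eq:FR}, $\int_{Q_l}(\delta/d_l)^{b-L}d\lambda\lesssim1$. Therefore
$$\A_\infty(S_b\phi'')(\z)\lesssim\gamma\sum_l\alpha(\z,y_l)^b,\qquad\z\notin O'.$$
The last sum has integral $\lesssim\sum d_l^n\lesssim\gamma^{-p}$ over $\bS$. Moreover $\A_u\varphi$ is bounded, because $u>2$. Chebyshev's inequality gives $\sigma\{\A_u(\varphi S_b\phi'')>\gamma\}\lesssim\gamma^{-p}$, and \eqref{eq:weak} follows. \qed

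\end{document}
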